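\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,mathtools}
\usepackage{fullpage}

\def\NN{\mathbb{N}} \def\ZZ{\mathbb{Z}} \def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}} \def\CC{\mathbb{C}} \def\FF{\mathbb{F}}
\def\OO{\mathcal{O}} \def\cP{\mathcal{P}}
\def\mm{\mathfrak{m}} \def\pp{\mathfrak{p}}
\def\alg{\mathrm{alg}} \def\tran{\mathrm{tran}}
\def\e{\varepsilon}
\def\ta#1{\langle #1\rangle}
\DeclareMathOperator{\Sp}{Sp}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\title{Rational points of rigid analytic sets: a short proof of the
  Binyamini--Kato theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
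  We give a short proof of the rigid analytic Pila--Wilkie theorem of
  Binyamini and Kato, uniformly in families and in all
  characteristics. The proof is an induction on the number of
  variables, and needs no parametrization, no blow-ups and no
  normalization of analytic families. The resulting constant does not
  depend on the degree or the ramification of the local field.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The purpose of this paper is to derive the counting theorem of
Binyamini and Kato \cite{BK} from textbook commutative algebra. We
first recall what that theorem says.

\subsection{Rigid analytic Pila--Wilkie}

Pila and Wilkie \cite{PW} showed that a subset of $\RR^n$ definable in
an o-minimal structure has $O(H^\e)$ rational points of height at most
$H$ outside its connected semialgebraic subsets of positive dimension.

For the rigid analytic version, let $F$ be a complete non-archimedean
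field with valuation ring $V$, and let $F\ta{x}$ be the Tate algebra in
$x=(x_1,\ldots,x_n)$. We always assume that $F$ is given together with
a subfield $F_0$ of one of the two forms
$$
F_0=\QQ\ \text{ with $|p|<1$ for a prime $p$},\qquad
F_0=\FF_q(t)\ \text{ with $|t|<1$}.
$$
In the first case we put $q=p$. An irreducible closed subset of
$\Sp F\ta{x}$ is \emph{algebraic} if it is an irreducible component of
the zero set of a collection of polynomials. For a closed subset
$Z\subset\Sp F\ta{x}$, let $Z^\alg$ be the union of its irreducible
algebraic subsets of positive dimension, and put
$Z^\tran=Z\setminus Z^\alg$. The $F$-valued points of $\Sp F\ta{x}$
form the set $V^n$. For any $W\subset\Sp F\ta{x}$ we write $W(F_0,H)$
for the set of points of $W\cap F_0^n$ of height at most $H$.

Let $\OO$ be the ring of integers of a number field. Let $A$ be a
topologically finite type $\OO[[t]]$-algebra, that is, a quotient of
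the $t$-adic completion of a polynomial ring over $\OO[[t]]$, and let
$\mathcal{B}=(A\ta{x}/\mathfrak{b})[1/t]$. Consider a non-archimedean
local field $F_\alpha$, with valuation ring $V_\alpha$ and residue field
of size $q_\alpha$, and an adic homomorphism
$\alpha\colon A\to V_\alpha$. The fiber $(\Sp\mathcal{B})_\alpha$ is a
closed subset of $\Sp F_\alpha\ta{x}$. In characteristic zero, put
$\sigma_\alpha=[F_\alpha:\QQ_p]$. In positive characteristic, identify
$t$ with $\alpha(t)$ and let $\sigma_\alpha$ be its normalized
valuation.

\begin{thm}[{\cite[Theorems 1.2.3 and 1.2.4]{BK}}]\label{thm-BK}
  For $\e>0$ and $\sigma\ge1$ there is a constant
  $C(A,\mathfrak{b},\e,\sigma)$ such that, for all $\alpha$ as above
  and all $H\ge1$,
  $$
  \#(\Sp\mathcal{B})_\alpha^\tran(F_0,H)\le
  C(A,\mathfrak{b},\e,\sigma_\alpha)\cdot q_\alpha^n\cdot H^\e .
  $$
\end{thm}

\subsection{The main result}

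The induction is easiest when the parameter ring is arbitrary. If $R$
is an $I$-adically complete ring, we write
$R\ta{x}=\varprojlim_k(R/I^k)[x]$ for the ring of power series whose
coefficients tend to zero.

\begin{dfn}
  A \emph{family} $X$ in $n$ variables consists of a Noetherian ring
  $R$, an ideal $I$ for which $R$ is complete, and series
  $f_1,\ldots,f_m\in R\ta{x}$. A \emph{specialization} is a ring
  homomorphism $\alpha\colon R\to V$ with $\alpha(I)\subset\mm_V$, where
  $V$ is the valuation ring of any field $F\supset F_0$ as above.
  Applying $\alpha$ to the coefficients gives series
  $f_i^\alpha\in V\ta{x}$. The \emph{fiber} $X_\alpha$ is their common
  zero set in $\Sp F\ta{x}$.
\end{dfn}

\begin{thm}\label{thm-main}
  Let $X$ be a family in $n$ variables and let $\e>0$. There is a
  constant $C(X,\e)$ such that, for all $F\supset F_0$, all
  specializations $\alpha$ and all $H\ge1$,
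  $$
  \#X_\alpha^\tran(F_0,H)\le C(X,\e)\cdot q^n\cdot H^\e .
  $$
\end{thm}

This contains Theorem~\ref{thm-BK}, with a constant independent of
$\sigma_\alpha$. The field $F$ need not be local; for example, it may
be $\CC_p$.

\subsection{The overconvergent version}

By \cite[Theorem 1.3.1]{BK}, the factor $q_\alpha^n$ can be dropped if
one counts only the points in the polydisc of radius $|t|^\delta$,
where $\delta>0$. We obtain this with a constant that is also
independent of $\delta$. Call a fiber of the map $V^n\to(V/\mm_V)^n$ a
\emph{residue polydisc}.

\begin{thm}\label{thm-oc}
  The constant in Theorem~{\rm\ref{thm-main}} can be chosen so that,
  for every residue polydisc $U$,
  $$
  \#\big(X_\alpha^\tran(F_0,H)\cap U\big)\le C(X,\e)\cdot H^\e .
  $$
\end{thm}

Both theorems follow from Theorem~\ref{thm-blocks}, which also
describes the rational points in the algebraic part.

\subsection{Comparison with earlier work}

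Cluckers, Comte and Loeser \cite{CCL} proved a counting theorem for
subanalytic sets over $\QQ_p$. Cluckers, Forey and Loeser \cite{CFL}
made it uniform over local fields of large residue characteristic. Both
proofs use Yomdin--Gromov parametrizations. The only earlier proof
known to us that covers all characteristics is that of \cite{BK}, on
which recent applications such as \cite{BNS} rely. It adapts the method
of Binyamini and Novikov \cite{BN}, and its core is a stratified
Noether normalization for analytic families
\cite[Theorem 3.3.2]{BK}. The equations of a family may degenerate, so
this normalization requires trees of formal blow-ups, roots of $t$ and
shrinking radii. It also requires a theory of rigid spaces over
$\OO((t))$, including their components and dimension.

We never normalize the analytic family. Instead we alternate between
two steps.
\begin{itemize}
\item[(1)] A single nonzero equation of $X_\alpha$ forces the rational
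  points onto few algebraic hypersurfaces. We rescale this equation in
  each fiber separately. The only uniformity needed is that its largest
  Taylor coefficient occurs in bounded degree, and this is immediate
  from Noetherianity.
\item[(2)] We project each \emph{algebraic} hypersurface to a polydisc
  of dimension $n-1$. Its coefficients are free parameters, so we may
  set the largest one equal to $1$, and nothing degenerates. The
  coefficients of the characteristic polynomials of the $f_i$ then
  define families in $n-1$ variables, whose algebraic subsets lift to
  algebraic subsets of $X_\alpha$.
\end{itemize}

The ingredients have the following sources. Interpolation determinants
are due to Bombieri and Pila \cite{BP}. Their $p$-adic form is due to
Heath-Brown \cite{HB}, and Salberger \cite{Sal} extended it to points
with singular reduction. Counting the monomials outside a set of
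initial exponents appears in \cite{BN}. Finite generation of an ideal
of coefficients is the principle behind the Bautin index (see
\cite{CY} for its use in point counting). It is also basic to the work
of Denef and van den Dries \cite{DD}, and it supplies the blow-up
centers in \cite{BK}. The coordinate change in step (2) is Nagata's,
and is used in \cite{BK} as well.

The plan of the proof is closest to two archimedean works. Binyamini
\cite{Bin} uses one analytic equation at a time, and takes analytic
resultants over the interpolating algebraic varieties. Bhardwaj and van
den Dries \cite{BD} prove the Pila--Wilkie theorem by induction on the
ambient dimension, projecting the semialgebraic cells of the
interpolating hypersurfaces. Our contribution is that, in the rigid
setting, Proposition~\ref{prop-project} and Lemma~\ref{lem-upper}
suffice to run such an induction uniformly.

\begin{rem}
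  We do not reprove the normalization theorem of \cite{BK}, or the
  separate polylogarithmic interpolation result
  \cite[Theorem 1.5.1]{BK}. Theorem~\ref{thm-blocks} is our counterpart
  of \cite[Theorem 5.1.3]{BK}, with degree bounds in place of tree
  diagrams. No result of \cite{BK} is used below.
\end{rem}

\subsection{Organization of this paper}

Section~\ref{sec-rigid} contains two lemmas on restricted power
series. Section~\ref{sec-project} carries out step (2), and
Section~\ref{sec-interp} carries out step (1). The induction is in
Section~\ref{sec-count}.

\subsection{Conventions}
\begin{itemize}
\item We have $0\in\NN$, and $|\nu|=\nu_1+\cdots+\nu_n$ for
  $\nu\in\NN^n$. Complete rings are separated. The maximal ideal of $V$
  is $\mm_V$.
\item Put $(\Lambda,\tau)=(\ZZ,p)$ if $F_0=\QQ$, and
  $(\Lambda,\tau)=(\FF_q[t],t)$ if $F_0=\FF_q(t)$. Then $F_0\cap V$ is
  a discrete valuation ring with uniformizer $\tau$ and residue field
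  of size $q$. We normalize the absolute value of $F$ by $|\tau|=1/q$.
\item For $u\in\Lambda$, let $|u|_\infty$ be the usual absolute value
  or $q^{\deg u}$, respectively. In both cases
  \begin{equation}\label{eq-product}
    |u|\ge|u|_\infty^{-1}\qquad(0\ne u\in\Lambda).
  \end{equation}
\item The height of a reduced fraction $u/v\in F_0$ is
  $\max(|u|_\infty,|v|_\infty)$. A tuple has height at most $H$ if each
  of its coordinates does.
\end{itemize}

\section{Rigid geometry}\label{sec-rigid}

\subsection{Standard facts}

Apart from linear algebra, we use the following three results.
\begin{itemize}
\item[(F1)] The completion $\widehat R$ of a Noetherian ring $R$ at an
  ideal $I$ is Noetherian and $I\widehat R$-adically complete
  \cite[Chapter 10]{AM}. In particular, $R\ta{x}$ is Noetherian if $R$
  is Noetherian and complete.
\item[(F2)] (Going-down.) Let $T\to M$ be a flat ring homomorphism,
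  $\mm$ a prime of $M$, and $\pp'$ a prime of $T$ contained in the
  contraction of $\mm$. Then some prime $\pp\subset\mm$ lies over
  $\pp'$ \cite[Theorem 9.5]{Mat}.
\item[(F3)] The ring $F\ta{x}$ is Noetherian and Jacobson. Hence
  irreducible closed subsets of $\Sp F\ta{x}$ correspond to prime
  ideals, and the irreducible components of the zero set of an ideal
  correspond to the primes minimal over it \cite[\S\S2.2, 3.2]{Bo}.
\end{itemize}

The ring $V$ is $\varpi$-adically complete for any
$0\ne\varpi\in\mm_V$. The ring $V\ta{x}$ does not depend on the choice
of $\varpi$, and $F\ta{x}=V\ta{x}[1/\varpi]$. A specialization $\alpha$
maps the finitely generated ideal $I$ into some $\varpi V$, so
$f\mapsto f^\alpha$ is a ring homomorphism $R\ta{x}\to V\ta{x}$.

\begin{dfn}
  A \emph{block of complexity at most $d$} is an irreducible component
  of the zero set in $\Sp F\ta{x}$ of a (possibly empty) collection of
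  polynomials in $F_0[x]$ of degree at most $d$.
\end{dfn}

Thus a block is either a single point or an irreducible algebraic set
of positive dimension.

\subsection{Weierstrass division}

We include the proof of the following classical lemma. Here $y$ is a
tuple of variables and $w$ is one further variable.

\begin{lem}\label{lem-division}
  Let $R$ be an $I$-adically complete ring. Suppose that $Q\in R[y,w]$
  is congruent modulo $I$ to a polynomial $Q_0$ that is monic of degree
  $e$ in $w$. Then $R\ta{y,w}/(Q)$ is a free $R\ta{y}$-module with
  basis $1,w,\ldots,w^{e-1}$.
\end{lem}

\begin{proof}
  It suffices to show that the map
  $$
  \Phi\colon R\ta{y,w}\oplus R\ta{y}^e\longrightarrow R\ta{y,w},\qquad
  (h,r_0,\ldots,r_{e-1})\longmapsto hQ+\sum_{j<e}r_jw^j
  $$
  is bijective. It is the inverse limit of the corresponding maps over
  the rings $R/I^k$, so we may assume that $I$ is nilpotent. Then all
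  the series are polynomials, and the analogous map $\Phi_0$ for $Q_0$
  is bijective by Euclidean division. The $R$-linear map
  $E=(\Phi-\Phi_0)\Phi_0^{-1}$ has image in $IR[y,w]$, so it is
  nilpotent. Hence $\Phi=(1+E)\Phi_0$ is bijective.
\end{proof}

\subsection{Taylor coefficients in a family}

\begin{dfn}
  A nonzero $h\in V\ta{x}$ has \emph{index at most $N$} if, for every
  $a\in V^n$, the largest absolute value of a coefficient of
  $h(a+z)\in V\ta{z}$ is attained at some monomial $z^\nu$ with
  $|\nu|\le N$.
\end{dfn}

\begin{lem}\label{lem-index}
  For every family $X$ there is an integer $N\ge1$ such that, for all
  specializations $\alpha$, each nonzero $f_i^\alpha$ has index at most
  $N$.
\end{lem}

\begin{proof}
  It is enough to treat one series $f=f_i$. Write
  $f(x+z)=\sum_\nu(\partial_\nu f)(x)\,z^\nu$ with
  $\partial_\nu f\in R\ta{x}$. By (F1) there is an $N$ such that every
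  $\partial_\nu f$ lies in the ideal generated by those with
  $|\nu|\le N$. Apply the homomorphism $R\ta{x}\to V$,
  $g\mapsto g^\alpha(a)$. It follows that every coefficient of
  $f^\alpha(a+z)$ is a $V$-linear combination of the coefficients of
  degree at most $N$.
\end{proof}

\section{Projection of algebraic hypersurfaces}\label{sec-project}

\subsection{Situation}\label{sub-situation}

Fix integers $n\ge1$ and $D\ge2$, and put $\mu=D^n$. Let $\cP_D$ be the
$F_0$-span of the $\mu$ monomials $x^\nu$ with
$\nu\in\{0,\ldots,D-1\}^n$. Introduce the coordinates
$$
y_k=x_k-x_n^{D^k}\quad(1\le k<n),\qquad w=x_n .
$$
Then $\ZZ[x]=\ZZ[y,w]$, and hence $R\ta{x}=R\ta{y,w}$ for every
complete ring $R$. The $y_k$ and the elements of $\cP_D$ have degree at
most $\mu$ in $x$.

In the new coordinates, $x^\nu$ is monic in $w$ of degree
$\nu_n+\nu_1D+\cdots+\nu_{n-1}D^{n-1}$. By uniqueness of expansions in
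base $D$, we can list our $\mu$ monomials as
$P_0=1,P_1,\ldots,P_{\mu-1}$, with $P_j$ monic of degree $j$ in $w$.

Let $\theta\colon V^n\to V^{n-1}$ be the map given by
$y=(y_1,\ldots,y_{n-1})$. It maps each residue polydisc into a residue
polydisc. If $a\in F_0^n\cap V^n$ has height at most $H$, then
$\theta(a)\in F_0^{n-1}$ has height at most
$2H^{1+D^{n-1}}\le2H^\mu$.

\subsection{Eliminating one variable}

\begin{prop}\label{prop-project}
  Let $X$ be a family in $n$ variables. There is a finite list of
  families in $n-1$ variables, of length $r$ say, which depends only on
  $X$ and $D$ and has the following property. For every specialization
  $\alpha\colon R\to V$ and every nonzero $Q\in\cP_D$, the set
  $$
  S=\{a\in X_\alpha\cap V^n\mid Q(a)=0\}
  $$
  can be partitioned into at most $r$ parts. For each part $S'$ there
  is a fiber $Y_\beta\subset\Sp F\ta{y}$ of a family $Y$ in the list
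  such that:
  \begin{itemize}
  \item[{\rm(a)}] $\theta(S')\subset Y_\beta$;
  \item[{\rm(b)}] if $Z\subset Y_\beta$ is a block of complexity at
    most $d$, where $d\ge1$, then $\{a\in S'\mid\theta(a)\in Z\}$ is
    covered by at most $\mu$ blocks of complexity at most $\mu d$, each
    contained in $X_\alpha$.
  \end{itemize}
\end{prop}

\begin{proof}
  {\sc Step 1: the families.} Let $1\le e<\mu$. Let $R_e$ be the
  completion of the polynomial ring $R[u_j\mid 0\le j<\mu,\ j\ne e]$ at
  the ideal generated by $I$ and the $u_j$ with $j>e$. Let $I_e$ be the
  extension of this ideal to $R_e$. By (F1), $R_e$ is Noetherian and
  $I_e$-adically complete. Modulo $I_e$, the polynomial
  $$
  Q_e=P_e+\sum_{j\ne e}u_jP_j
  $$
  is monic of degree $e$ in $w$. By Lemma~\ref{lem-division},
  $R_e\ta{x}/(Q_e)$ is free of rank $e$ over $R_e\ta{y}$. Apply the
  Cayley--Hamilton theorem to multiplication by $f_i$ on this module.
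  We obtain $c_{ij}\in R_e\ta{y}$, depending also on $e$, such that
  \begin{equation}\label{eq-CH}
    \sum_{j=0}^e c_{ij}f_i^{\,j}\in Q_e\,R_e\ta{x},\qquad
    c_{ie}=1\qquad(1\le i\le m).
  \end{equation}
  For $s\in\{0,\ldots,e\}^m$, let $Y^{e,s}$ be the family over
  $(R_e,I_e)$ defined by the series $c_{ij}$ with $1\le i\le m$ and
  $j<s_i$. The list consists of all the $Y^{e,s}$.

  \medskip\noindent{\sc Step 2: the partition.} Write $Q=\sum_jb_jP_j$,
  and let $e$ be the last index at which $|b_e|$ is maximal. After
  dividing $Q$ by $b_e$ we have $b_e=1$, all $b_j\in V$, and
  $b_j\in\mm_V$ for $j>e$. If $e=0$, then $|Q|=1$ on $V^n$ and $S$ is
  empty. So assume $e\ge1$.

  Choose $0\ne\varpi\in\mm_V$ such that $\varpi V$ contains $\alpha(I)$
  and the $b_j$ with $j>e$. By continuity, $\alpha$ extends to a
  specialization $\beta\colon R_e\to V$ with $\beta(u_j)=b_j$. It
  satisfies $Q_e^\beta=Q$ and $f_i^\beta=f_i^\alpha$.

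  For $a\in S$, let $s_i(a)$ be the least $j$ with
  $c_{ij}^\beta(\theta(a))\ne0$; it exists because $c_{ie}=1$.
  Partition $S$ according to the value $s$ of
  $(s_1(a),\ldots,s_m(a))$. To the part $S'$ with value $s$, attach the
  fiber $Y^{e,s}_\beta$. Then (a) holds by construction.

  \medskip\noindent{\sc Step 3: lifting a block.} Put $T=F\ta{y}$ and
  $M=F\ta{x}/(Q)$. Apply Lemma~\ref{lem-division} to $(V,\varpi V)$ and
  invert $\varpi$. This shows that $M$ is free of rank $e$ over $T$.

  Let $\pp'\subset T$ be the prime ideal of a block $Z$ as in (b). It
  contains the $c_{ij}^\beta$ with $j<s_i$, and it is minimal over an
  ideal $J$ generated by polynomials in $F_0[y]$ of degree at most $d$.
  The primes $\pp$ of $M$ lying over $\pp'$ correspond to the primes of
  an $e$-dimensional algebra over the fraction field of $T/\pp'$. Hence
  there are at most $e$ of them, and none contains another.

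  Each such $\pp$ is minimal over $JM$. Indeed, a prime between $JM$
  and $\pp$ contracts to a prime between $J$ and $\pp'$, so it lies
  over $\pp'$ and therefore equals $\pp$. Thus $\pp$ defines an
  irreducible component of the zero set of $J$ and $Q$ in
  $\Sp F\ta{x}$. This is a block of complexity at most $\mu d$.

  It remains to show that each $a\in S'$ with $\theta(a)\in Z$ lies on
  one of these blocks that is contained in $X_\alpha$. Let
  $\mm_a\subset M$ be the kernel of evaluation at $a$. Its contraction
  to $T$ contains $\pp'$, so by (F2) some prime $\pp\subset\mm_a$ lies
  over $\pp'$. Specializing \eqref{eq-CH} by $\beta$, and using
  $c_{ij}^\beta\in\pp'$ for $j<s_i$, we find
  $$
  (f_i^\alpha)^{s_i}\,g_i\in\pp,\qquad\text{where}\quad
  g_i=\sum_{j=s_i}^e c_{ij}^\beta\,(f_i^\alpha)^{j-s_i}.
  $$
  Since $f_i^\alpha(a)=0$, we have
  $g_i(a)=c_{is_i}^\beta(\theta(a))\ne0$, so $g_i\notin\pp$. As $\pp$
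  is prime, it follows that $s_i\ge1$ and $f_i^\alpha\in\pp$, for every
  $i$. The block defined by $\pp$ therefore contains $a$ and lies in
  $X_\alpha$.
\end{proof}

\section{Interpolation of rational points}\label{sec-interp}

\subsection{Interpolation determinants}

The next lemma bounds a determinant of monomials evaluated at zeros of
a power series. The zero set of the series may be singular or
non-reduced.

\begin{lem}\label{lem-upper}
  Let $n,N,L,\mu$ be positive integers with $2NL^{n-1}\le\mu$, and let
  $0<\rho<1$. Suppose that
  $g=\sum_\nu b_\nu z^\nu\in V\ta{z_1,\ldots,z_n}$ has a unit
  coefficient in degree at most $N$. Let $\xi_1,\ldots,\xi_\mu\in V^n$
  be zeros of $g$ whose coordinates have absolute value at most $\rho$.
  Then, for all $\kappa_1,\ldots,\kappa_\mu\in\NN^n$, the determinant
  $\Delta(\kappa_1,\ldots,\kappa_\mu)=\det(\xi_j^{\kappa_i})_{i,j}$
  satisfies
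  $$
  |\Delta(\kappa_1,\ldots,\kappa_\mu)|\le\rho^{L\mu/2}.
  $$
\end{lem}

\begin{proof}
  Order $\NN^n$ first by degree and then lexicographically. This order
  $\prec$ is compatible with addition. Let $\gamma$ be the first
  exponent with $|b_\gamma|=1$, so that $|\gamma|\le N$.

  We may assume that some determinant is nonzero. Expanding the
  determinant gives
  \begin{equation}\label{eq-trivial}
    |\Delta(\kappa_1,\ldots,\kappa_\mu)|\le
    \rho^{|\kappa_1|+\cdots+|\kappa_\mu|}.
  \end{equation}
  So $|\Delta|$ has a maximum $\delta>0$, attained at finitely many
  tuples. Among these, fix one for which $\kappa_1+\cdots+\kappa_\mu$
  is largest with respect to $\prec$. Its entries are distinct, because
  $\delta>0$.

  We claim that no $\kappa_i$ lies in $\gamma+\NN^n$. Suppose for
  instance that $\kappa_1=\gamma+\eta$. Since $z^\eta g$ vanishes at
  every $\xi_j$, linearity in the first row gives the convergent sum
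  $$
  \sum_\nu b_\nu\,\Delta(\nu+\eta,\kappa_2,\ldots,\kappa_\mu)=0 .
  $$
  The term $\nu=\gamma$ has absolute value $\delta$. The terms with
  $\nu\prec\gamma$ are strictly smaller because $|b_\nu|<1$. The terms
  with $\nu\succ\gamma$ are strictly smaller by the choice of the
  tuple. This contradicts the ultrametric inequality, and proves the
  claim.

  An exponent $\nu\notin\gamma+\NN^n$ has $\nu_k<\gamma_k$ for some
  $k$. Hence at most $|\gamma|L^{n-1}\le\mu/2$ such exponents have
  $|\nu|<L$. So at least $\mu/2$ of the $\kappa_i$ have degree at least
  $L$, and \eqref{eq-trivial} gives $\delta\le\rho^{L\mu/2}$.
\end{proof}

\subsection{Interpolation by hypersurfaces}

\begin{prop}\label{prop-interp}
  Given integers $n,N\ge1$ and $\e>0$, there is an integer
  $D=D(n,N,\e)\ge2$ with the following property. Let
  $0\ne h\in V\ta{x}$ have index at most $N$, let $U$ be a residue
  polydisc, and let $H\ge1$. Then the zeros of $h$ in $U\cap F_0^n$ of
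  height at most $H$ lie on at most $(2H)^\e$ hypersurfaces $\{Q=0\}$
  with $0\ne Q\in\cP_D$.
\end{prop}

\begin{proof}
  Put
  $$
  \lambda=\lceil2n^2/\e\rceil,\qquad D=2N\lambda^{n-1},\qquad
  L=\lambda D,\qquad\mu=D^n=2NL^{n-1}.
  $$
  Let $\ell\ge1$ be the least integer with $q^\ell>(2H)^{2n/\lambda}$.
  The points of $U\cap F_0^n$ are congruent to one another modulo
  $\tau$. They therefore fall into at most
  $$
  q^{n(\ell-1)}\le(2H)^{2n^2/\lambda}\le(2H)^\e
  $$
  classes modulo $\tau^\ell$. Let $S$ be the set of zeros of $h$ of
  height at most $H$ in one such class. We show that, for all
  $a_1,\ldots,a_\mu\in S$, the determinant
  $$
  \Delta=\det\big(a_j^\nu\big)_{\nu\in\{0,\ldots,D-1\}^n,\ 1\le j\le\mu}
  $$
  vanishes. The vectors $(a^\nu)_\nu$ with $a\in S$ then span a proper
  subspace of $F_0^\mu$, so some nonzero $Q\in\cP_D$ vanishes on $S$,
  as required.

  Replacing each $a_j$ by $\xi_j=a_j-a_1$ multiplies the matrix by a
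  unitriangular one, and so leaves $\Delta$ unchanged. Let $g$ be the
  series $h(a_1+z)$ divided by a coefficient of largest absolute value.
  Lemma~\ref{lem-upper} applies to $g$ with $\rho=q^{-\ell}$, and gives
  \begin{equation}\label{eq-upper}
    |\Delta|\le q^{-\ell\lambda D\mu/2}<(2H)^{-nD\mu}.
  \end{equation}

  Now multiply the $j$th column of the original matrix by the $D$th
  power of the product of the denominators of the coordinates of $a_j$.
  Each entry becomes an element $u\in\Lambda$ with
  $|u|_\infty\le H^{nD}$. The new determinant $\Delta'\in\Lambda$
  satisfies $|\Delta'|\le|\Delta|$ and
  $$
  |\Delta'|_\infty\le\mu!\,H^{nD\mu}\le(2H)^{nD\mu},
  $$
  because $\mu!\le D^{n\mu}\le2^{nD\mu}$. If $\Delta\ne0$, then
  \eqref{eq-product} gives $|\Delta|\ge(2H)^{-nD\mu}$, contradicting
  \eqref{eq-upper}.
\end{proof}

\section{Proof of the counting theorems}\label{sec-count}

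\subsection{The general counting theorem}

\begin{thm}\label{thm-blocks}
  Let $X$ be a family in $n$ variables and let $\e>0$. There is a
  constant $C=C(X,\e)\ge1$ with the following property. For all
  $F\supset F_0$, all specializations $\alpha$, all residue polydiscs
  $U$ and all $H\ge1$, the set $X_\alpha(F_0,H)\cap U$ is covered by at
  most $CH^\e$ blocks of complexity at most $C$, each contained in
  $X_\alpha$.
\end{thm}

\begin{proof}
  We use induction on $n$, for all families and all $\e$ at once. If
  $n=0$, then $X_\alpha$ is empty or is the block $\Sp F$.

  Let $n\ge1$. Take $N$ from Lemma~\ref{lem-index} and
  $D=D(n,N,\e/2)$ from Proposition~\ref{prop-interp}, and put
  $\mu=D^n$. Proposition~\ref{prop-project} provides $r$ families in
  $n-1$ variables. By induction, the theorem holds for all of them with
  exponent $\e/(2\mu)$ and a common constant $C'$. All these choices
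  depend only on $X$ and $\e$.

  Now fix $F\supset F_0$, $\alpha$, $U$ and $H$. If every $f_i^\alpha$
  is zero, then $X_\alpha=\Sp F\ta{x}$ is itself a block. Otherwise,
  apply Proposition~\ref{prop-interp} to a nonzero $f_i^\alpha$. It
  shows that $X_\alpha(F_0,H)\cap U$ lies on at most $(2H)^{\e/2}$
  hypersurfaces $\{Q=0\}$ with $0\ne Q\in\cP_D$.

  Fix one such $Q$, and one of the at most $r$ pairs $(S',Y_\beta)$
  given by Proposition~\ref{prop-project}. By part (a) of that
  proposition and \S\ref{sub-situation}, the map $\theta$ sends
  $S'(F_0,H)\cap U$ into $Y_\beta(F_0,2H^\mu)\cap U'$, for a single
  residue polydisc $U'$. The latter set is covered by at most
  $$
  C'(2H^\mu)^{\e/(2\mu)}\le C'(2H)^{\e/2}
  $$
  blocks in $Y_\beta$ of complexity at most $C'$. By part (b),
  $S'(F_0,H)\cap U$ is then covered by at most $\mu C'(2H)^{\e/2}$
  blocks in $X_\alpha$ of complexity at most $\mu C'$. Summing over $Q$
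  and $S'$ proves the theorem with $C=2^\e r\mu C'$.
\end{proof}

\subsection{Proofs of the statements from the introduction}

\subsubsection{Proof of Theorem~{\rm\ref{thm-oc}}}
A block that lies in $X_\alpha$ and contains a point
$a\in X_\alpha^\tran$ cannot have positive dimension, so it equals
$\{a\}$. Hence the number of points of $X_\alpha^\tran(F_0,H)\cap U$ is
at most the number of blocks in Theorem~\ref{thm-blocks}. \qed

\subsubsection{Proof of Theorem~{\rm\ref{thm-main}}}
Exactly $q^n$ residue polydiscs meet $F_0^n$. Add up the bounds of
Theorem~\ref{thm-oc} over them. \qed

\subsubsection{Proof of Theorem~{\rm\ref{thm-BK}}}
The ring $A$ is Noetherian and $t$-adically complete. Let $X$ be the
family over $(A,tA)$ given by a finite set of generators of
$\mathfrak{b}$. An adic homomorphism $\alpha\colon A\to V_\alpha$ is a
specialization, and $X_\alpha=(\Sp\mathcal{B})_\alpha$. The field
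$\Lambda/\tau\Lambda$ embeds in the residue field of $F_\alpha$, so
$q\le q_\alpha$. Theorem~\ref{thm-main} now gives the required bound,
with a constant independent of $\sigma_\alpha$. \qed

\medskip
The statement over a single field, \cite[Theorem 1.2.1]{BK}, is the
case $R=\ZZ_p$ or $R=\FF_q[[t]]$ of Theorem~\ref{thm-main}, with
$\alpha$ the identity.

\end{document}
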